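# Exact scalar models and a globally convergent ground-state method for spin-orbit coupled spin-2 Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

Ground states of a trapped spin-2 Bose-Einstein condensate (BEC) with spin-orbit (SO) coupling are usually computed by evolving five complex Gross-Pitaevskii equations in imaginary time, with no guarantee of reaching the global minimum. We bound the five-component energy from below by an energy of two real fields that is convex in their densities. For SO coupling along one axis, we determine exactly when this bound is attained, in any trap and in one, two or three dimensions. In those cases we find every ground state, including the cyclic state below a critical coupling given by an eigenvalue formula. For anisotropic coupling, we enclose the ground-state energy between two scalar energies. In a slab, the scalar model remains exact up to the anisotropy ratio $(\sqrt3+\sqrt2)/4$, which is optimal. Finally, we prove that an imaginary-time iteration for the two real fields converges to the global minimum at an explicit rate.

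**METHOD SUMMARY**

*Nature of problem:* To find the global ground state of a trapped, repulsive, SO-coupled spin-2 BEC.

*Solution method:* The five complex fields are replaced by at most two positive fields, which are evolved by a normalized backward Euler iteration.

*Restrictions:* The results are analytical, and no program or simulation is reported. Real-time propagation is not considered.

## 1. Introduction

A spin-2 BEC can be ferromagnetic, antiferromagnetic or cyclic [1], and SO coupling adds plane-wave, stripe and lattice patterns to these phases [2]. The FORTRESS II package of Banger, Kaur, Roy and Gautam [3] solves the corresponding coupled Gross-Pitaevskii equations (CGPEs) by time splitting. It covers quasi-one-dimensional (q1D), quasi-two-dimensional (q2D) and three-dimensional (3D) traps. Its authors checked their ground states against one- and two-component scalar models, which were available only without SO coupling.

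The real-time problem now has high-order splitting methods with exact substeps [4,5]. For spin-2 ground states without SO coupling, there are normalized gradient flows [6] and Riemannian methods [7]. Rigorous scalar reductions are also known without SO coupling [8], most recently for ferromagnetic condensates of any integer spin [9].

With SO coupling, the closest work is that of Gautam and Adhikari [10]. They argued from single-particle states and q1D simulations that only the two extreme spin components survive at sufficiently strong coupling. They also identified the line $\tau_2=20\tau_1$ that separates the two resulting phases. To our knowledge, no scalar reduction has been proved for the trapped SO-coupled model, and no method for it is known to reach the global minimum.

In this work we obtain the following results.

- For coupling along one axis, a model of two real fields gives all ground states, except in one precisely identified window (Theorem 1). None of the three atomic species of Ref. [3] lies in this window.
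- For anisotropic coupling, the model gives two-sided energy bounds and a density bound (Theorem 2). In a slab it is exact up to an optimal anisotropy (Theorem 3).
- The model can be solved by an iteration with a proved global convergence rate and no time-step bias (Theorem 4).

Several tools are borrowed. They are the gauge transformation for one-axis coupling [11], mass redistribution between components [12], convexity in the density [13], the Bao-Du iteration [14], and the relative-entropy argument for mirror descent [15]. Global convergence theorems for related gradient methods, applied to scalar condensates and mixtures, can be found in Refs. [16,17].

Section 2 sets up the model, and Section 3 derives the scalar models. Section 4 analyses the iteration. Section 5 applies the results to the systems of Ref. [3]. The spin algebra is in the Appendix.

## 2. Mean-field model of an SO-coupled spin-2 BEC

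Let $\Phi=(\phi_2,\dots,\phi_{-2})^T$, and let $f_x,f_y,f_z$ be the spin-2 matrices. Define

$$\rho=\Phi^\dagger\Phi,\qquad F_\nu=\Phi^\dagger f_\nu\Phi,\qquad A=2\phi_2\phi_{-2}-2\phi_1\phi_{-1}+\phi_0^2 .$$

The CGPEs of Ref. [3], where $\Theta=A/\sqrt5$, derive from the energy

$$E[\Phi]=\int_\Omega\Big[\tfrac12|\nabla\Phi|^2+V\rho-i\sum_\nu\gamma_\nu\Phi^\dagger f_\nu\partial_\nu\Phi+U\Big],\qquad U=\frac{\tau_0}{2}\rho^2+\frac{\tau_1}{2}|\mathbf F|^2+\frac{\tau_2}{10}|A|^2. \tag{1}$$

A ground state minimizes $E$ subject to $\int\rho=1$, and its energy is denoted by $E_{\rm gs}$. As in Ref. [3], the magnetization is not fixed when SO coupling is present.

The domain $\Omega$ is $\mathbb R^d$ with $d\le3$, or a slab in which $x\in\mathbb R$ and the other coordinates are periodic. The trap $V\ge0$ is locally Hölder continuous and tends to infinity in the unbounded directions. We label and orient the axes so that $\gamma:=\gamma_x>0$ is the largest coupling in modulus. Put

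$$c=\min(\tau_1,\tau_2/20),\qquad c_+=\max(c,0),\qquad g=\tau_0+4c,\qquad g_0=g-4c_+ . \tag{2}$$

Thus $c>0$ is the cyclic regime. We assume repulsion, in the sense that $g_0>0$.

We also need the traceless nematic tensor $Q_{\mu\nu}=\frac12\Phi^\dagger\{f_\mu,f_\nu\}\Phi-2\rho\delta_{\mu\nu}$, and the quantities

$$S^2=|\mathbf F|^2+4|A|^2,\qquad D=\Phi^\dagger(4-f_x^2)\Phi,\qquad \kappa_*=\frac{\sqrt3+\sqrt2}{4}\approx0.787 .$$

**Lemma 1.** *Every spinor satisfies*

- *(a) $S^2=\frac23\operatorname{tr}Q^2\ge Q_{xx}^2$;*
- *(b) $S^2\le4\rho^2$;*
- *(c) $\kappa_*^2(F_y^2+F_z^2)\le\rho D$, with equality for some spinor that has $F_y\ne0=F_z$.*

The proof is in the Appendix. Parts (a) and (b) give

$$U=\frac{\tau_0}{2}\rho^2+\frac c2S^2+\frac{\tau_1-c}{2}|\mathbf F|^2+2\Big(\frac{\tau_2}{20}-c\Big)|A|^2\;\ge\;\frac{g_0}{2}\rho^2+\frac{c_+}{2}Q_{xx}^2 . \tag{3}$$

In particular $U\ge0$. The SO term is bounded by $\frac14\|\nabla\Phi\|^2$ plus a constant, and the energy space embeds compactly in $L^2\cap L^4$. Ground states therefore exist by the direct method.

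## 3. Scalar models in the presence of SO coupling

### 3.1. Reduction to two real fields

Let $\chi_m=e^{-i\pi f_y/2}|m\rangle$, so that $f_x\chi_m=m\chi_m$. In particular,

$$\chi_{\pm2}=\tfrac14(1,\pm2,\sqrt6,\pm2,1)^T,\qquad \chi_0=\tfrac14(\sqrt6,0,-2,0,\sqrt6)^T .$$

Write $\Phi=\sum_m e^{-i\gamma mx}\psi_m\chi_m$, and define $u,w\ge0$ by

$$u^2=\sum_m\frac{m^2}{4}|\psi_m|^2,\qquad w^2=\sum_m\Big(1-\frac{m^2}{4}\Big)|\psi_m|^2 . \tag{4}$$

Then $\rho=u^2+w^2$, $D=4w^2$ and $Q_{xx}=2(u^2-w^2)$. For $\mathbf u=(u,w)$, stiffnesses $\beta_\nu\in[0,1]$ and $s\ge0$, we introduce

$$R_{\beta,s}[\mathbf u]=\int\Big[\frac12\sum_\nu\beta_\nu|\partial_\nu\mathbf u|^2+V\rho+2s^2w^2+\frac{g_0}{2}\rho^2+2c_+(u^2-w^2)^2\Big]. \tag{5}$$

We write $R_s$ when all $\beta_\nu=1$.

**Proposition 1.** *Let $0\le\eta\le\alpha\le1$ and $\sigma=1-\alpha+\kappa_*^2(\alpha-\eta)$. Let $\beta_x=\alpha$, and suppose that $\sigma(1-\beta_\nu)\gamma^2\ge\gamma_\nu^2$ for $\nu=y,z$. Then every normalized $\Phi$ satisfies*

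$$E[\Phi]+2\gamma^2\ge R_{\beta,\sqrt\eta\,\gamma}[\mathbf u]. \tag{6}$$

*Proof.* Consider the Hermitian matrix

$$M(\mathbf k)=\frac{|\mathbf k|^2}{2}+\sum_\nu\gamma_\nu k_\nu f_\nu+2\gamma^2-\frac\alpha2(k_x+\gamma f_x)^2-\sum_{\nu=y,z}\frac{\beta_\nu k_\nu^2}{2}-\frac{\eta\gamma^2}{2}(4-f_x^2).$$

Its expectation in a unit spinor is

$$(1-\alpha)\Big(\frac{k_x^2}{2}+\gamma k_xF_x+2\gamma^2\Big)+(\alpha-\eta)\frac{\gamma^2D}{2}+\sum_{\nu=y,z}\Big(\frac{1-\beta_\nu}{2}k_\nu^2+\gamma_\nu k_\nu F_\nu\Big).$$

Put $F_\perp^2=F_y^2+F_z^2$. The first bracket is at least $\gamma^2(4-F_x^2)/2\ge\gamma^2F_\perp^2/2$. Lemma 1(c) gives $D\ge\kappa_*^2F_\perp^2$. By the hypothesis on $\beta_\nu$, the last sum is at least $-\sigma\gamma^2F_\perp^2/2$. These three bounds add up to zero, so $M(\mathbf k)\ge0$.

Plancherel's theorem now gives

$$E[\Phi]+2\gamma^2\ge\int\Big[\frac12\sum_{\nu,m}\beta_\nu|\partial_\nu\psi_m|^2+V\rho+2\eta\gamma^2w^2+U\Big]. \tag{7}$$

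The fields $u$ and $w$ are the norms of the vectors with components $\frac{|m|}{2}\psi_m$ and $(1-m^2/4)^{1/2}\psi_m$. The derivative of a norm is bounded in modulus by the norm of the derivative, so $|\partial_\nu\mathbf u|^2\le\sum_m|\partial_\nu\psi_m|^2$. Equation (3) completes the proof. ∎

If $\gamma_y=\gamma_z=0$, we may take $\alpha=\eta=\beta_\nu=1$. Then $M=0$, and (7) is an identity.

### 3.2. The two-component model and the critical coupling

The Euler-Lagrange equation of $R_s$ is $H[\mathbf u]\mathbf u=\mu\mathbf u$, where $H[\mathbf u]=\operatorname{diag}(H_u,H_w)$ and

$$H_u=-\tfrac12\nabla^2+V+gu^2+(g-8c_+)w^2,\qquad H_w=-\tfrac12\nabla^2+V+2s^2+(g-8c_+)u^2+gw^2 .$$

Put $n[\mathbf u]=(u^2,w^2)$ and

$$\|n\|_G^2=\int\big[g_0(n_1+n_2)^2+4c_+(n_1-n_2)^2\big].$$

The quartic part of (5) is $\frac12\|n[\mathbf u]\|_G^2$. Expanding the square gives, for any two pairs,

$$R_s[\mathbf v]-R_s[\mathbf u]=\langle\mathbf v,H[\mathbf u]\mathbf v\rangle-\langle\mathbf u,H[\mathbf u]\mathbf u\rangle+\tfrac12\|n[\mathbf v]-n[\mathbf u]\|_G^2 . \tag{8}$$

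The same identity holds for $R_{\beta,s}$, with $\nabla^2$ replaced by $\sum_\nu\beta_\nu\partial_\nu^2$.

Let $u_0>0$ be the unique nonnegative normalized minimizer [13] of the scalar energy $\int(\frac12|\nabla u|^2+Vu^2+\frac g2u^4)$. Let $E_0$ be its energy and $\mu_0=E_0+\frac g2\int u_0^4\le2E_0$ its chemical potential. With $\lambda_1$ denoting the lowest eigenvalue, define

$$2\gamma_c^2=\mu_0-\lambda_1\big(-\tfrac12\nabla^2+V+(g-8c_+)u_0^2\big). \tag{9}$$

This critical coupling satisfies

$$4c_+\int u_0^4\le\gamma_c^2\le\frac{4c_+\mu_0}{g}\le\bar\gamma^2:=\frac{8c_+E_0}{g}. \tag{10}$$

The lower bound follows by using $u_0$ as a trial function in (9). For the upper bound, test the equation for $u_0$ with $(u_0-\sqrt{\mu_0/g})_+$ to obtain $u_0^2\le\mu_0/g$. In particular, $\gamma_c=\bar\gamma=0$ outside the cyclic regime.

**Proposition 2.** *For $s>0$, $R_s$ has exactly one nonnegative normalized minimizer $\mathbf u_*=(u_*,w_*)$, and $H[\mathbf u_*]\ge\mu$. If $s\ge\gamma_c$, then $\mathbf u_*=(u_0,0)$. If $s<\gamma_c$, then $u_*,w_*>0$ and $w_*/u_*$ is not constant.*

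*Proof.* A positive eigenfunction belongs to the lowest eigenvalue. Hence $H[(u_0,0)]\ge\mu_0$ exactly when $s\ge\gamma_c$. In that case (8) shows that $(u_0,0)$ is a minimizer.

Now let $s<\gamma_c$, and take a nonnegative minimizer, which exists by the direct method. We have $u_*\not\equiv0$, since otherwise exchanging the components would lower the energy.

If $w_*\equiv0$, then $u_*=u_0$. Take $\mathbf v=(\sqrt{1-t^2}\,u_0,t\varphi)$, where $\varphi$ is the normalized lowest eigenfunction in (9). Equation (8) gives the energy change $2(s^2-\gamma_c^2)t^2+O(t^4)<0$, a contradiction. By the strong maximum principle both components are therefore positive, and so $H[\mathbf u_*]\ge\mu$.

In either case, (8) shows that any other minimizer $\mathbf v$ satisfies $\|n[\mathbf v]-n[\mathbf u_*]\|_G=0$ and $\langle\mathbf v,(H[\mathbf u_*]-\mu)\mathbf v\rangle=0$. For $c_+>0$ the first condition gives uniqueness. For $c_+=0$ we have $H_w=H_u+2s^2$, so the second condition removes the $w$ component and the first fixes $u$.

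Finally, suppose that $w_*/u_*$ is a positive constant. Subtracting the two equations gives $4c_+(u_*^2-w_*^2)=s^2$ everywhere. This is impossible for square-integrable functions on a domain of infinite volume. ∎

### 3.3. Coupling along one axis

**Theorem 1.** *Let $\gamma_y=\gamma_z=0$, and let $\mathbf u_*$ minimize $R_\gamma$, with minimum $R_*$. Then $E_{\rm gs}\ge R_*-2\gamma^2$. Equality fails if and only if*

$$\tau_2>20\tau_1>0\quad\text{and}\quad\gamma<\gamma_c . \tag{11}$$

*Outside this window, the ground states are exactly the following.*

*(i) If $\gamma\ge\gamma_c$, they are*

$$\Phi=u_0\big(\zeta_+e^{-2i\gamma x}\chi_2+\zeta_-e^{2i\gamma x}\chi_{-2}\big),\qquad|\zeta_+|^2+|\zeta_-|^2=1 . \tag{12}$$

*Here $\zeta_+\zeta_-=0$ if $\tau_2>20\tau_1$ (plane wave), and $|\zeta_+|=|\zeta_-|$ if $\tau_2<20\tau_1$ (stripe). There is no further condition if $\tau_2=20\tau_1$. The energy is $E_0-2\gamma^2$, and the chemical potential is $\mu_0-2\gamma^2$.*

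*(ii) If $0<\tau_2\le20\tau_1$ and $\gamma<\gamma_c$, they are*

$$\Phi=e^{i\theta}\Big[\frac{u_*}{\sqrt2}\big(e^{-i\xi}\chi_2+e^{i\xi}\chi_{-2}\big)+iw_*\chi_0\Big],\qquad\xi=2\gamma(x-x_0), \tag{13}$$

*with arbitrary real $\theta$ and $x_0$.*

*In both cases, every normalized $\Phi$ satisfies $E[\Phi]-E_{\rm gs}\ge\frac{g_0}{2}\|\rho-u_*^2-w_*^2\|^2$.*

*Proof.* The lower bound is (6). A state attains it if and only if three conditions hold: $\mathbf u=\mathbf u_*$, the gradient inequalities following (7) are equalities, and (3) is an equality.

For a vector field $\mathbf a$ with $|\mathbf a|>0$, we have

$$|\nabla\mathbf a|^2=\big|\nabla|\mathbf a|\big|^2+|\mathbf a|^2\,\big|\nabla(\mathbf a/|\mathbf a|)\big|^2.$$

Thus $\psi_{\pm2}$ and $\psi_{\pm1}$ must be constant multiples of $u_*$. If $w_*=0$, then $\psi_0=\psi_{\pm1}=0$ by (4). If $w_*>0$, then $\psi_0$ and $\psi_{\pm1}$ must be constant multiples of $w_*$. Since $w_*/u_*$ is not constant, again $\psi_{\pm1}=0$. In both cases,

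$$\psi_{\pm2}=\zeta_\pm u_*,\qquad\psi_{\pm1}=0,\qquad\psi_0=e^{i\vartheta}w_* ,$$

with $|\zeta_+|^2+|\zeta_-|^2=1$. By rotational invariance,

$$|\mathbf F|=2\big||\zeta_+|^2-|\zeta_-|^2\big|\,u_*^2,\qquad A=2\zeta_+\zeta_-u_*^2+e^{2i\vartheta}w_*^2,$$

$$S^2=4u_*^4+4w_*^4+16\operatorname{Re}(\zeta_+\zeta_-e^{-2i\vartheta})\,u_*^2w_*^2 .$$

If $w_*=0$, then $S^2=4\rho^2=Q_{xx}^2$. Equality in (3) then reduces to $(\tau_1-c)\mathbf F=0$ and $(\tau_2/20-c)A=0$. These are the conditions in (i). The chemical potential is the energy plus the interaction energy $\frac g2\int u_0^4$.

If $w_*>0$, then $c>0$, and equality in (3) requires $S^2=Q_{xx}^2=4(u_*^2-w_*^2)^2$. This forces $2\zeta_+\zeta_-=-e^{2i\vartheta}$, which is the form (13). For this state $\mathbf F=0$ and $|A|=|u_*^2-w_*^2|\not\equiv0$. Equality in (3) therefore holds exactly when $c=\tau_2/20$.

This proves (ii). It also shows that no state attains the bound in the window (11). Since a ground state exists, the inequality is strict there. The last assertion follows from (6), (8) and $H[\mathbf u_*]\ge\mu$. ∎

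In the usual $f_z$ basis, the state (13) with $\theta=0$ has components

$$\phi_{\pm2}=\frac{u_*\cos\xi}{2\sqrt2}+\frac{i\sqrt6\,w_*}{4},\qquad\phi_{\pm1}=-\frac{iu_*\sin\xi}{\sqrt2},\qquad\phi_0=\frac{\sqrt3\,u_*\cos\xi}{2}-\frac{iw_*}{2}.$$

Below $\gamma_c$, the stripes in the densities of the even components thus acquire a smooth background and lose their zeros. This state is the trapped counterpart of the uniform cyclic state in a quadratic Zeeman field [1].

### 3.4. Anisotropic coupling

Let $\kappa=\max(|\gamma_y|,|\gamma_z|)/\gamma\le1$. Let $\rho_{\rm TF}=(\mu_{\rm TF}-V)_+/g$ be the normalized Thomas-Fermi density, and let $E_{\rm TF}=\int(V\rho_{\rm TF}+\frac g2\rho_{\rm TF}^2)\le E_0$.

**Theorem 2.** *If $c\le0$, put $\varepsilon=\min(\kappa,\kappa^2/\kappa_*^2)$. If $c>0$, assume $\gamma>\bar\gamma$, put*

$$\varepsilon=\frac{\kappa^2\gamma^2}{\kappa_*^2(\gamma^2-\bar\gamma^2)},$$

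*and assume $\varepsilon\le1$. Then*

$$E_0-\varepsilon(E_0-E_{\rm TF})\le E_{\rm gs}+2\gamma^2\le E_0 . \tag{14}$$

*The density of every ground state satisfies*

$$(1-\varepsilon)\|\rho-u_0^2\|^2+\varepsilon\|\rho-\rho_{\rm TF}\|^2\le\frac{2\varepsilon(E_0-E_{\rm TF})}{g_0}. \tag{15}$$

For $c\le0$, this covers every SO coupling in Ref. [3], including the Rashba case. The width of (14) depends on the couplings only through the ratio $\kappa$.

*Proof.* The matrices $f_y$ and $f_z$ connect $\chi_m$ only to $\chi_{m\pm1}$. The transverse SO energy of the state (12) therefore vanishes, which gives the upper bound.

For the lower bound, take $\beta_y=\beta_z=1-\varepsilon$ in Proposition 1, with the following choices.

- If $c\le0$ and $\varepsilon=\kappa^2/\kappa_*^2$, take $\alpha=1$ and $\eta=0$.
- If $c\le0$ and $\varepsilon=\kappa$, take $\alpha=1-\kappa$ and $\eta=0$, so that $\sigma\ge\kappa$.
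- If $c>0$, take $\alpha=1$ and $\eta=\bar\gamma^2/\gamma^2$.

In each case $\sigma\varepsilon\ge\kappa^2$, $\alpha\ge1-\varepsilon$ and $\sqrt\eta\,\gamma=\bar\gamma$. Hence

$$E[\Phi]+2\gamma^2\ge(1-\varepsilon)R_{\bar\gamma}[\mathbf u]+\varepsilon R_{0,\bar\gamma}[\mathbf u],$$

where $R_{0,\bar\gamma}$ has no gradient term. Since $\bar\gamma\ge\gamma_c$, expanding about $(u_0,0)$ with (8) gives

$$R_{\bar\gamma}[\mathbf u]\ge E_0+\tfrac{g_0}{2}\|\rho-u_0^2\|^2 .$$

Next expand $R_{0,\bar\gamma}$ about $(\sqrt{\rho_{\rm TF}},0)$. Here $H_u=V+g\rho_{\rm TF}\ge\mu_{\rm TF}$, with equality where $\rho_{\rm TF}>0$. Also $H_w=H_u+2\bar\gamma^2-8c_+\rho_{\rm TF}\ge H_u$, because $g\rho_{\rm TF}\le\mu_{\rm TF}\le2E_{\rm TF}\le2E_0$. Therefore

$$R_{0,\bar\gamma}[\mathbf u]\ge E_{\rm TF}+\tfrac{g_0}{2}\|\rho-\rho_{\rm TF}\|^2 .$$

Combining these estimates with the upper bound proves (14) and (15). ∎

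In a slab, the scalar model can be exact even though the transverse couplings are large.

**Theorem 3.** *Let $\Omega$ be a slab of period $L$ with $d=2$ or $3$, and let $V=V(x)$. Suppose that $\gamma>\gamma_c$ and*

$$\max(|\gamma_y|,|\gamma_z|)<\kappa_*\sqrt{\gamma^2-\gamma_c^2}.$$

*Then $E_{\rm gs}=E_0-2\gamma^2$, and the ground states are exactly those of Theorem 1(i).*

*Conversely, if $|\gamma_y|>\kappa_*\gamma$, then for any interactions with $g_0>0$ there are a harmonic $V(x)$ and a period $L$ for which $E_{\rm gs}<E_0-2\gamma^2$. In particular, $\kappa_*$ is the optimal constant for ferromagnetic and antiferromagnetic condensates.*

*Proof.* Choose $s\in(\gamma_c,\gamma)$ with $\gamma_y^2,\gamma_z^2\le\kappa_*^2(\gamma^2-s^2)$. Apply Proposition 1 with $\alpha=1$, $\eta=s^2/\gamma^2$ and $\beta_y=\beta_z=0$.

By uniqueness, $u_0$ and the lowest eigenfunction in (9) depend only on $x$. At $(u_0,0)$, the inequalities $H_u\ge\mu_0$ and $H_w\ge\mu_0+2(s^2-\gamma_c^2)$ therefore remain true with $\nabla^2$ replaced by $\partial_x^2$. Equation (8) gives

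$$E[\Phi]+2\gamma^2\ge E_0+2(s^2-\gamma_c^2)\|w\|^2 .$$

The state (12) attains $E_0$, so every ground state has $w=0$. Its transverse SO energy then vanishes, and Theorem 1 applies.

For the converse, let $\varphi_\omega$ be the normalized Gaussian ground state of $V=\omega^2x^2/2$. Let $\chi$ be a unit spinor attaining equality in Lemma 1(c), so that $D=\kappa_*^2F_y^2$ and $F_z=0$. Take

$$\Phi=L^{(1-d)/2}\varphi_\omega(x)\,e^{iky}e^{-i\gamma xf_x}\chi,\qquad k=-\gamma_yF_y,$$

with $L$ a multiple of $2\pi/|k|$. The local spin along $y$ is proportional to $F_y\cos\gamma x$, and $\int\varphi_\omega^2\cos\gamma x\,dx=e^{-\gamma^2/4\omega}$. Hence

$$E[\Phi]+2\gamma^2=\frac\omega2+F_y^2\Big[\frac{\kappa_*^2\gamma^2}{2}+\gamma_y^2\Big(\frac12-e^{-\gamma^2/4\omega}\Big)\Big]+O(\sqrt\omega\,L^{1-d}).$$

The bracket is negative for large $\omega$. Fix such an $\omega$, and then take $L$ large. The right side is then less than $\omega/2\le E_0$. ∎

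## 4. Numerical method: imaginary-time iteration for the scalar models

Let $\Omega=\mathbb R^d$ and $R=R_\gamma$. We assume $g\ge8c_+$, so that the potentials in $H$ are nonnegative. This is automatic for $c\le0$, and it means $\tau_0\ge4c$ for $c>0$. The iteration, of the type introduced in Ref. [14], is

$$\big(1+\delta_kH[\mathbf u^k]\big)\tilde{\mathbf u}=\mathbf u^k,\qquad\mathbf u^{k+1}=\tilde{\mathbf u}/\|\tilde{\mathbf u}\| . \tag{16}$$

Each step consists of two uncoupled, real, positive definite linear problems. Fixed points solve $H[\mathbf u]\mathbf u=\mu\mathbf u$ exactly, for any step size.

Write $R^k=R[\mathbf u^k]$, $n^k=n[\mathbf u^k]$ and $n_*=n[\mathbf u_*]$. Starting from a chosen $\delta$, we halve $\delta_k$ until

$$R^k-R^{k+1}\ge\tfrac12\|n^{k+1}-n^k\|_G^2 . \tag{17}$$

The initial pair is normalized, continuous, positive and of finite energy. We require $I_0<\infty$, where

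$$I_k=\sum_{j=1}^2\int n_{*j}\ln\frac{n_{*j}}{n^k_j}\ge0 .$$

In a harmonic trap, any pair of Gaussians qualifies. Let $C_d$ be a Gagliardo-Nirenberg constant, so that $\|h\|_4^2\le C_d\|h\|^{2-d/2}\|\nabla h\|^{d/2}$.

**Theorem 4.** *The test (17) is passed whenever $8gC_d^2(8R^0)^{d/4}\delta_k^{1-d/4}\le1$, so the accepted steps are bounded away from zero. For every $K\ge1$,*

$$\frac12\|n^K-n_*\|_G^2\le R^K-R_*\le\frac{I_0/2+\delta\,(R^0-R_*)}{\sum_{k<K}\delta_k/(1+2R^0\delta_k)} . \tag{18}$$

The energy error is thus $O(1/K)$. No spectral gap enters the bound, so it also holds at $\gamma=\gamma_c$.

*Proof.* Put $\mathbf u=\mathbf u^k$, $\mathbf v=\mathbf u^{k+1}$, $H=H[\mathbf u]$ and $B=\delta_k^{-1}+H$. By elliptic regularity and the maximum principle, $\mathbf v$ is continuous and positive.

We have $B\mathbf v=\lambda\mathbf u$ for some $\lambda>0$. With $P=\langle\mathbf v,B\mathbf v\rangle$, it follows that $\lambda=P/\langle\mathbf v,\mathbf u\rangle\ge P$. Therefore

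$$\|\mathbf v-\mathbf u\|_B^2=\langle\mathbf u,B\mathbf u\rangle-2\lambda+P\le\langle\mathbf u,H\mathbf u\rangle-\langle\mathbf v,H\mathbf v\rangle . \tag{19}$$

By induction $R^k\le R^0$, and so

$$\langle\mathbf v,H\mathbf v\rangle\le\langle\mathbf u,H\mathbf u\rangle\le2R^0 . \tag{20}$$

*Step size.* By (8) and (19), the test is passed if $\|n^{k+1}-n^k\|_G^2\le\|\mathbf v-\mathbf u\|_B^2$. The form defining $\|\cdot\|_G$ has eigenvalues $2g_0$ and $8c_+$, both at most $2g$. Hence

$$\|n^{k+1}-n^k\|_G^2\le2g\,\|\mathbf v-\mathbf u\|_4^2\,\|\mathbf v+\mathbf u\|_4^2 .$$

We have $\|\mathbf v+\mathbf u\|\le2$, and (20) gives $\|\nabla(\mathbf v+\mathbf u)\|\le4\sqrt{R^0}$. For any $\mathbf h$, we also have $\|\mathbf h\|^2\le\delta_k\|\mathbf h\|_B^2$ and $\|\nabla\mathbf h\|^2\le2\|\mathbf h\|_B^2$. Applying the Gagliardo-Nirenberg inequality to both factors yields

$$\|n^{k+1}-n^k\|_G^2\le8gC_d^2(8R^0)^{d/4}\delta_k^{1-d/4}\,\|\mathbf v-\mathbf u\|_B^2 .$$

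This proves the first assertion.

*Entropy.* Test $B_jv_j=\lambda u_j$ with $\varphi^2/v_j$, where $\varphi\in C_c^\infty$. Since $\nabla v_j\cdot\nabla(\varphi^2/v_j)\le|\nabla\varphi|^2$, we obtain

$$\lambda\int\varphi^2\,\frac{u_j}{v_j}\le\langle\varphi,B_j\varphi\rangle .$$

By density and Fatou's lemma, this extends to the components of $\mathbf u_*$. With $P_*=\langle\mathbf u_*,B\mathbf u_*\rangle$, Jensen's inequality gives

$$I_{k+1}-I_k=2\sum_j\int n_{*j}\ln\frac{u_j}{v_j}\le2\ln\frac{P_*}{\lambda}\le2\ln\frac{P_*}{P}\le2\,\frac{P_*-P}{P}. \tag{21}$$

Apply (8) about $\mathbf u$ to both $\mathbf v$ and $\mathbf u_*$, subtract, and use (17):

$$P-P_*=R^{k+1}-R_*+\tfrac12\|n_*-n^k\|_G^2-\tfrac12\|n^{k+1}-n^k\|_G^2\ge(R^{k+1}-R_*)-(R^k-R^{k+1}).$$

By (20), $\delta^{-1}\le P\le\delta_k^{-1}+2R^0$. Equation (21) therefore gives

$$\frac{\delta_k\,(R^{k+1}-R_*)}{1+2R^0\delta_k}\le\frac{I_k-I_{k+1}}{2}+\delta\,(R^k-R^{k+1}).$$

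Summing over $k<K$, and using $I_K\ge0$ and the monotonicity of $R^k$, proves the right inequality in (18). The left one follows from (8) and Proposition 2. ∎

For $0<\tau_2\le20\tau_1$, inserting $\mathbf u^K$ in (13) gives a five-component state of energy exactly $R^K-2\gamma^2$. For one-axis coupling, (18) therefore bounds its excess over the global ground-state energy of (1), without any knowledge of $\gamma_c$.

In the other cases of Theorem 1, we drop $w$ and use (12). The same proof applies to this one-field iteration, which also supplies $u_0$ and $E_0$ for Theorems 2 and 3. Theorem 4 concerns the time-discrete iteration; the error of a spatial discretization is not included.

## 5. Results

We apply the theorems to the parameters of Ref. [3]. The numbers below are evaluations of closed formulas. Where they use a value tabulated in Ref. [3], they inherit its accuracy.

### 5.1. Results for q1D systems

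For $V=x^2/2$, Theorem 1 gives the following.

| Atom | $(\tau_0,\tau_1,\tau_2)$ | $g$ | Ground state for $\gamma\ge0.1$ | $E+2\gamma^2$ from Ref. [3] |
|---|---|---|---|---|
| $^{83}$Rb | $(699.62,-1.23,4.90)$ | 694.70 | plane wave | 30.8496 |
| $^{23}$Na | $(242.97,12.06,-13.03)$ | 240.36 | stripe | 15.2216 |
| $^{87}$Rb | $(831.26,9.91,0.31)$ | 831.32 | stripe | 34.7684 |

For $^{87}$Rb, the trial function $u\propto e^{-x^2/98}$ gives $E_0<36$. Equation (10) then gives $\gamma_c<0.074$, independently of any simulation. With the tabulated energy and chemical potential, (10) narrows this to $0.058<\gamma_c<0.066$.

All thirty SO-coupled energies in the q1D tables of Ref. [3] have $\gamma\ge0.1$. They follow the law $E=E_0-2\gamma^2$ to every printed digit. The cyclic state (13) lies below the tabulated range of $\gamma$.

Theorem 1 also requires $\mu+2\gamma^2$ to be constant. For $^{83}$Rb, the tabulated values give 51.3974 at $\gamma=0.1$ and 51.3907 at $\gamma=1$. This drift must be numerical error.

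### 5.2. Results for q2D systems

For $V=(x^2+y^2)/2$ we have $E_{\rm TF}=\frac23\sqrt{g/\pi}$. We take $E_0$ from the tabulated energies without SO coupling. For $^{87}$Rb that energy belongs to the coupling $\tau_0$, and replacing $\tau_0$ by $g$ raises it by a factor of at most $g/\tau_0$. Theorem 2 then encloses the three examples of Ref. [3].

| Atom | $(\gamma_x,\gamma_y)$ | $\varepsilon$ | $E_0$ | $E_{\rm TF}$ | Enclosure of $E_{\rm gs}$ |
|---|---|---|---|---|---|
| $^{83}$Rb | $(1,0.25)$ | 0.101 | 7.534 | 7.422 | $[5.522,\,5.534]$ |
| $^{23}$Na | $(0.5,0.5)$ | 1 | 4.531 | 4.366 | $[3.865,\,4.032]$ |
| $^{87}$Rb | $(0.1,0.5)$ | 0.065 | 8.223 | 8.119 | $[7.716,\,7.724]$ |

In the last row the axes are relabelled, so that $\gamma=0.5$. In the two anisotropic cases, the global minimum is located to about 0.2% and 0.1% without solving the five-component equations.

### 5.3. Results for 3D systems

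The $^{23}$Na example of Ref. [3] has $g=75.51$ and isotropic coupling $\gamma_\nu=0.5$. Theorem 2 gives $E_{\rm gs}\ge E_{\rm TF}-0.5>1.66$, consistent with the reported energy 1.9693. Isotropic coupling is the case in which the bound is weakest.

## 6. Summary

We have derived scalar models for a trapped spin-2 BEC that remain valid in the presence of SO coupling. For coupling along one axis and outside the window (11), they give every ground state, and the iteration (16) converges to the global minimum at a proved rate. This settles the q1D ground-state problem for the three species of Ref. [3] at every nonzero coupling. For anisotropic coupling, the models give two-sided bounds in q2D and 3D traps. In a slab they are exact up to the optimal ratio $\kappa_*$.

Two questions remain open. The ground states in the window (11) are not determined here. For anisotropic coupling in a trap that confines all directions, we control the energy and the total density, but not the spin texture.

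## Appendix: Proof of Lemma 1

**(a)** This is a standard recoupling argument. The symmetric square of spin 2 contains spins 0, 2 and 4 once each. By Schur's lemma, the rotation-invariant forms of degree two in both $\Phi$ and $\Phi^*$ span a space of dimension three.

Consider the states $|2\rangle$, $|0\rangle$ and $(|2\rangle+\sqrt2|{-1}\rangle)/\sqrt3$. On them, $(\rho^2,|\mathbf F|^2,|A|^2)$ takes the independent values $(1,4,0)$, $(1,0,1)$ and $(1,0,0)$. An invariant form is therefore determined by its values on these three states.

For $|m\rangle$ we have $Q=(m^2-2)\operatorname{diag}(-\frac12,-\frac12,1)$. For the third state $Q=0$. Thus $\frac23\operatorname{tr}Q^2$ takes the values $4,4,0$, as does $S^2$. Finally, since $Q$ is traceless,

$$\operatorname{tr}Q^2\ge Q_{xx}^2+\tfrac12(Q_{yy}+Q_{zz})^2=\tfrac32Q_{xx}^2 .$$

**(b)** This inequality is known [6], and we give a short proof. Time reversal, $(T\Phi)_m=(-1)^m\phi_{-m}^*$, satisfies $T^2=1$, $Tf_\nu T=-f_\nu$ and $A=(T\Phi)^\dagger\Phi$.

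Choose the phase of $\Phi$ so that $A\ge0$, and put $\Phi_\pm=(\Phi\pm T\Phi)/2$. Then $|\Phi_\pm|^2=(\rho\pm A)/2$, and each $\Phi_\pm$ has zero mean spin. For any unit vector $\mathbf e$,

$$\mathbf e\cdot\mathbf F=2\operatorname{Re}\Phi_+^\dagger(\mathbf e\cdot\mathbf f)\Phi_-\le4|\Phi_+||\Phi_-|=2\sqrt{\rho^2-A^2}.$$

**(c)** Put $p_m=|\chi_m^\dagger\Phi|$, $r^2=p_2^2+p_{-2}^2$ and $q^2=p_1^2+p_{-1}^2$. Then $\rho=r^2+q^2+p_0^2$ and $D=3q^2+4p_0^2$. The raising operator about the $x$ axis and the Cauchy-Schwarz inequality give

$$F_\perp\le2(p_2p_1+p_{-1}p_{-2})+\sqrt6\,p_0(p_1+p_{-1})\le J:=2q(r+\sqrt3\,p_0).$$

Equality holds when the amplitudes $\chi_m^\dagger\Phi$ are nonnegative and even in $m$.

Let $C=\kappa_*^{-2}=16(\sqrt3-\sqrt2)^2$, which satisfies $C+16=2\sqrt{48C}$. For $t>0$, put $Y=t^2+4C$. Completing the squares gives

$$t^2\rho+CD-2tJ=(tr-2q)^2+Y\Big(p_0-\frac{2\sqrt3\,tq}{Y}\Big)^2+q^2\,\frac{(Y-\sqrt{48C})^2}{Y}\ge0 .$$

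If $J>0$, the choice $t=J/\rho$ gives $J^2\le C\rho D$. If $J=0$, there is nothing to prove.

Since $C<3$, we can choose $t>0$ with $Y=\sqrt{48C}$. For $q=1$, $r=2/t$ and $p_0=2\sqrt3\,t/Y$, all three squares vanish. Then $2tJ=t^2\rho+CD\ge2t\sqrt{C\rho D}$, so equality is attained. A rotation about the $x$ axis makes $F_z=0$. ∎
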